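# A short proof of convergence for time-periodic reaction–diffusion equations with compactly supported data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $u$ be a bounded solution of $u_t=u_{xx}+f(t,u)$ on the line, with $f$ periodic in $t$ and with nonnegative, compactly supported initial datum. Ding and Matano proved that either $u$ converges to a time-periodic solution, or its limit set consists of several periodic solutions and connections among them. We give a short proof of their theorem. Under the same hypotheses, the proof also shows that the second alternative never occurs, as they suspected. It slides one supersolution, obtained by reparametrising the highest limit solution in space.

## 1. Introduction

Consider
$$u_t=u_{xx}+f(t,u),\qquad x\in\mathbb R. \tag{1}$$
The function $f:\mathbb R\times[0,\infty)\to\mathbb R$ is locally Hölder continuous and $C^1$ in $u$. We assume that $f(t,0)=0$, that $f(t+T,u)=f(t,u)$ for some $T>0$, and that $f_u$ is locally Lipschitz in $u$, uniformly in $t$. Throughout, $u$ is a bounded solution for $t>0$ whose initial datum $u_0\in L^\infty(\mathbb R)$ is nonnegative and compactly supported. These are exactly the hypotheses of [4, Theorem 1.1].

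Let $\omega$ be the set of subsequential limits of $u(x,t+kT)$ in $C^{2,1}_{\rm loc}(\mathbb R^2)$ as the integer $k$ tends to infinity. This set is denoted $\tilde\omega(u)$ in [4]. By parabolic estimates it is nonempty and compact. It consists of bounded nonnegative solutions of (1) on $\mathbb R^2$ and is invariant under $t\mapsto t\pm T$.

*Periodic* means $T$-periodic in $t$. A solution $v$ is *flat* if it is independent of $x$. It is *symmetrically decreasing about $x_0$* if $v(2x_0-x,t)\equiv v(x,t)$ and $v_x<0$ for $x>x_0$.

### Known results

For $f=f(u)$, Du and Matano [5] proved convergence to a steady state, following work of Zlatoš [11] on special nonlinearities and data. For periodic $f$, Feireisl and Poláčik [6] proved convergence when $f_u(t,0)<0$ and the orbit is precompact in $C_0(\mathbb R)$. Poláčik [9] treated nonlinearities lying between two autonomous bistable ones. The best general result known to me is the following.

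**Theorem A** (Ding–Matano [4, Theorem 1.1]). *There is $x_0$ such that every element of $\omega$ is flat or symmetrically decreasing about $x_0$. Moreover, one of the following holds.*

*(i) $\omega$ consists of one periodic solution.*

*(ii) $\omega$ has more than one element. All its elements are symmetrically decreasing and have the same limit as $|x|\to\infty$. Each is periodic or is a heteroclinic connection, in $L^\infty(\mathbb R)$, between two periodic solutions.*

Ding and Matano excluded (ii) under an additional nondegeneracy condition on the ODE $h'=f(t,h)$ [4, Theorem 1.4]. They suspected that (ii) never occurs [4, Remark 1.3(a)]. I know of no other proof of Theorem A and no previous answer to this question.

### What is new

**Theorem 1.** *The set $\omega$ consists of a single solution $U$. It is periodic, and it is either flat or symmetrically decreasing about some point. In particular, $u(\cdot,t)-U(\cdot,t)\to0$ locally uniformly as $t\to\infty$.*

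Thus Theorem A holds, always with alternative (i), and the nondegeneracy condition is unnecessary.

Here is the plan. The highest and lowest elements $V,W$ of $\omega$ are periodic. Suppose they differ. If $V$ is flat, a short comparison argument gives a contradiction. Otherwise we build a U-shaped supersolution $V(Z(x),t)$ whose bottom $h(t)$ is itself a supersolution and lies below the top of $V$. Sliding it in from infinity gives $W<h$. Then $u$ falls below $h$ and stays there, contradicting $V\in\omega$.

The new ingredient is this supersolution, together with the estimate behind it (Section 4). It replaces the following parts of [4]:

- the construction and analysis of heteroclinic orbits (most of Lemma 2.11, and Proposition 2.12);
- the nonexistence theory based on the ODE flow and on approximation of $f$ (Section 3.1);
- the classification of intersection numbers and the ensuing case analysis (Lemma 4.3 and Proposition 4.5);
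- the separate convergence proof in the nondegenerate case (Section 4.2).

Section 3 below condenses zero-number arguments from [3, 4, 5]. Steps 1–3 of Section 5 follow Lemma 4.1, Proposition 4.2 and Lemma 4.4 of [4]. All these steps are proved here. Only classical linear theory is quoted.

## 2. Classical tools

We use solvability of the Cauchy problem, the comparison principle and interior estimates for equations $w_t=w_{xx}+aw_x+cw$ with bounded coefficients [8]. Solutions of linear equations are understood in $W^{2,1}_{p,\rm loc}$ for all $p<\infty$. We also use two standard theorems.

**Harnack's inequality** [7, 8]. Let $w\ge0$ solve such an equation in an open rectangle. Let $Q_1,Q_2$ be compact subrectangles, with $Q_2$ strictly later in time than $Q_1$. Then $\max_{Q_1}w\le C\min_{Q_2}w$, where $C$ depends only on the geometry and the coefficient bounds.

**The zero-number theorem** (Angenent [1]). Let $w\not\equiv0$ be a bounded solution of $w_t=w_{xx}+cw$ on $\mathbb R\times J$, with $c$ bounded and $J$ an open interval. Then the zeros of $w(\cdot,t)$ are isolated for each $t\in J$. Suppose also that $w\ne0$ on the vertical sides of a rectangle $[x_1,x_2]\times[t_1,t_2]\subset\mathbb R\times J$. Then the number of zeros of $w(\cdot,t)$ in $[x_1,x_2]$ is finite and nonincreasing on $[t_1,t_2]$. It drops strictly across every interior time at which one of these zeros is multiple, meaning $w=w_x=0$.

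In particular, multiple zeros occur in such a rectangle at only finitely many times. The theorem applies to the difference of two bounded solutions of (1).

## 3. The shape of limit solutions

Theorem 1 is trivial if $u_0=0$ a.e., so assume otherwise. Let $[r_-,r_+]$ be the convex hull of the essential support of $u_0$, and let $\mu$ be its midpoint. Since $|f(t,u)|\le Ku$ on the range of $u$ for some $K$, comparison with the heat equation gives
$$e^{-Kt}e^{t\partial_x^2}u_0\le u(\cdot,t)\le e^{Kt}e^{t\partial_x^2}u_0. \tag{2}$$
Thus $u>0$ for $t>0$, and $u\to0$ as $|x|\to\infty$, uniformly for bounded $t$. Also, $u\to0$ as $t\to0$, uniformly away from $[r_-,r_+]$.

For $\lambda>r_+$, comparison on $x\ge\lambda$ gives $u(x,t)\le u(2\lambda-x,t)$ there, so $u_x(\lambda,t)\le0$. Arguing likewise on the left, we obtain
$$u_x\ge0\ \text{ for }x\le r_-,\qquad u_x\le0\ \text{ for }x\ge r_+. \tag{3}$$
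Every element of $\omega$ inherits (3).

**Lemma 2.** *Let $v\in\omega$. Each of the following functions either vanishes identically or has only simple zeros in $x$ at every time:*

*(a) $v(x,t+T)-v(x,t)$;*

*(b) $V(x,t)-v(x,t)$, where $V\in\omega$ is periodic;*

*(c) $v(2\lambda-x,t)-v(x,t)$, where $\lambda\ne\mu$.*

*Proof.* The function in question is a limit $w_\infty$ of translates $w(x,t+k_jT)$ of $w=\hat u-u$. Here $\hat u$ is respectively $u(x,t+T)$, $V(x,t)$ or $u(2\lambda-x,t)$.

We claim that for each compact interval $J\subset(0,\infty)$, we have $w\neq0$ when $t\in J$ and $|x|$ is large. This is clear if $\hat u\equiv0$. Otherwise $\hat u(\cdot,0)$ is either positive everywhere or a reflection of $u_0$ about $\lambda\neq\mu$. So the supports of the two initial data have different suprema and different infima.

Label the two solutions $u^1,u^2$ so that the suprema satisfy $\rho_1<\rho_2\le\infty$, and fix $\rho\in(\rho_1,\rho_2)$. Estimate (2) applies to both. For $t\in J$ and large $x$ it gives
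$$u^1(x,t)\le Ce^{-(x-\rho_1)^2/4t}<C^{-1}e^{-(x-\rho)^2/4t}\le u^2(x,t).$$
The same argument works at $-\infty$, proving the claim.

The number of zeros of $w(\cdot,t)$ is therefore finite and nonincreasing, hence eventually constant. Consequently,
$$w(\cdot,t)\text{ has only simple zeros for all large }t. \tag{4}$$

Suppose that $w_\infty\not\equiv0$ has a multiple zero. By the zero-number theorem, we can surround it by a rectangle such that $w_\infty$ has no zeros on the vertical sides, only simple zeros on the top and bottom, and fewer zeros on the top than on the bottom. The same then holds for $w(x,t+k_jT)$ with $j$ large. But by (4) and the implicit function theorem, the number of zeros of that function between the vertical sides is constant in time. This is a contradiction. ∎

**Lemma 3.** *There is $x_0$ such that every $v\in\omega$ is flat or symmetrically decreasing about $x_0$.*

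*Proof.* Let $v\in\omega$ be nonflat. Call $\lambda$ a *centre* if $v(2\lambda-x,t)\equiv v(x,t)$. There is at most one centre, since two would give $v$ a spatial period and make it flat by (3).

By (3), $v(\cdot,t)$ has a critical point for every $t$. If some $\lambda\ne\mu$ is critical at some time, it is a centre by Lemma 2(c). Otherwise $\mu$ is critical at all times. Then $v(2\mu-x,t)-v(x,t)$ has a multiple zero at $\mu$ at all times, so it vanishes identically. In either case $v$ has a centre $\lambda_v$.

Any other critical point would come with its mirror image about $\lambda_v$. One of the two would differ from $\mu$ and would be a second centre. Thus $v_x\neq0$ for $x\neq\lambda_v$, and (3) shows that $v$ is symmetrically decreasing about $\lambda_v$.

Finally, suppose $\lambda_v<\lambda_{v'}$ for two nonflat elements of $\omega$. Choose $\lambda\ne\mu$ strictly between these centres. The function $u(2\lambda-x,t)-u(x,t)$ vanishes at $x=\lambda$, so by (4), $u_x(\lambda,t)$ has a fixed sign for large $t$. This contradicts $v_x(\lambda,0)<0<v'_x(\lambda,0)$. ∎

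## 4. The supersolution

In this section $V$ is any bounded nonnegative periodic solution of (1) that is symmetrically decreasing about $0$. A *strict supersolution* is a function $S$ with $S_t>S_{xx}+f(t,S)$.

**Proposition 4.** *For every $y_0>0$ there are $y_1>y_0$, $\ell>0$ and a periodic function $S\in C^{2,1}([-\ell,\ell]\times\mathbb R)$ such that both $S$ and $h(t):=V(y_1,t)$ are strict supersolutions, and*
$$S(\pm\ell,t)=V(y_0,t),\qquad S(x,t)\ge S(0,t)=h(t).$$

For $x>0$ put
$$\varphi=-V_x>0,\qquad \beta=\frac{\varphi_x}{\varphi}=\frac{V_{xx}}{V_x},\qquad \beta^*(x)=\max_t\beta(x,t).$$
The construction needs a point $y_2>y_0$ with $\int_{y_0}^{y_2}\beta^*<0$. With the time average of $\beta$ in place of $\beta^*$, this would follow from the decay of $\varphi$. So we must show that the time oscillation of $\beta$ is integrable in $x$.

We use the fact that, for a mass-preserving equation, Harnack's inequality forces the positive and negative parts of a solution to cancel. This device is familiar from strict $L^1$ contraction for Burgers' equation; see for example [10].

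**Lemma 5.** *Let $\mathcal Lw=w_t-w_{xx}-(aw)_x$, with $a$ and $a_x$ bounded on $\mathbb R^2$. Let $D$ be periodic, compactly supported in $x$, and in $W^{2,1}_{p,\rm loc}$ for all $p<\infty$. Suppose that $D(x,\cdot)$ has a zero for every $x$, and that $|\mathcal LD|\le G(x)$ with $G\in L^1\cap L^\infty$. Then*
$$\int_{\mathbb R}\max_t|D(x,t)|\,dx\le C\int_{\mathbb R}G,$$
*where $C$ depends only on $T$ and the bounds for $a$ and $a_x$.*

*Proof.* Let $P,Q\ge0$ be the bounded solutions of $\mathcal LP=\mathcal LQ=0$ for $t>0$ whose initial data are the positive and negative parts of $D(\cdot,0)$. The equation preserves mass, so
$$\int(P+Q)(x,t)\,dx=M:=\int|D(x,0)|\,dx .$$

Put $g=\frac12e^{-|\cdot|}*G$. Then $g-g''=G$, $|g'|\le g$ and $\int g=\int G$. With $\Lambda=1+\|a\|_\infty+\|a_x\|_\infty$, we have $\mathcal L(e^{\Lambda t}g)\ge G$ for $t\ge0$. Comparison gives
$$|D-(P-Q)|\le Cg\qquad(0\le t\le4T). \tag{5}$$
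By Harnack's inequality there is $\kappa\in(0,1)$ such that, for $H\in\{P,Q\}$ and all $x$,
$$\kappa H(x,T)\le H(x,t)\le\kappa^{-1}H(x,4T)\qquad(2T\le t\le3T). \tag{6}$$

Fix $x$, and choose $t\in[2T,3T]$ with $D(x,t)=0$. At this point, (5) and (6) give
$$2\min(P,Q)=P+Q-|P-Q|\ge\kappa(P+Q)(x,T)-Cg(x).$$
Using (6) again,
$$2\min(P,Q)(x,4T)\ge\kappa^2(P+Q)(x,T)-Cg(x).$$
Hence, by periodicity and (5),
$$|D(x,0)|=|D(x,4T)|\le(P+Q)(x,4T)-\kappa^2(P+Q)(x,T)+Cg(x).$$
Integrating gives $M\le M-\kappa^2M+C\int G$, so $M\le C\int G$.

Finally, (5) and (6) on $[2T,3T]$ give
$$\max_t|D(x,t)|\le\kappa^{-1}(P+Q)(x,4T)+Cg(x).$$
Integrating this proves the lemma. ∎

**Lemma 6.** *For every $y_0>0$ there is $y_2>y_0$ with $\int_{y_0}^{y_2}\beta^*<0$.*

*Proof.* The bounded function $\varphi$ solves $\varphi_t=\varphi_{xx}+c\varphi$, where $c=f_u(t,V)$. Since $f_u$ is Lipschitz in $u$ on the range of $V$, we have $|c_x|\le C\varphi$.

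By Harnack's inequality and periodicity, all values of $\varphi$ on $[x-\frac12,x+\frac12]\times\mathbb R$ are comparable, uniformly for $x\ge1$. Interior $L^p$ estimates for the equation of $\varphi$, and then for its $x$-derivative, show that $\varphi,\varphi_x\in W^{2,1}_{p,\rm loc}$ and that $|\varphi_x|+|\varphi_{xx}|\le C\varphi$ for $x\ge1$. Thus, for $x\ge1$ and all $t$,
$$|\beta|+|\beta_x|\le C,\qquad \varphi(x,t)+|c_x(x,t)|\le C\varphi(x,0). \tag{7}$$
Note also that $\int_0^\infty\varphi(x,0)\,dx\le V(0,0)<\infty$.

Differentiating $(\log\varphi)_t=\beta_x+\beta^2+c$ gives Burgers' equation
$$\beta_t=\beta_{xx}+(\beta^2)_x+c_x .$$
For $\tau\in[0,T]$ set
$$d_\tau(x,t)=\beta(x,t)-\beta(x,t+\tau),\qquad a(x,t)=\beta(x,t)+\beta(x,t+\tau).$$
Extend $a$ from $x\ge2$ to all $x$ by a fixed smooth cutoff vanishing for $x\le1$. For $x\ge2$ we then have
$$|\mathcal Ld_\tau|=|c_x(x,t)-c_x(x,t+\tau)|\le C\varphi(x,0).$$
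Moreover, $d_\tau(x,\cdot)$ has mean zero over a period, so it has a zero.

For $n\ge4$, let $\chi_n(x)$ be a smooth cutoff supported in $[2,n+1]$ and equal to $1$ on $[3,n]$, with $C^2$ norm independent of $n$. Then
$$\mathcal L(\chi_nd_\tau)=\chi_n\mathcal Ld_\tau-2\chi_n'\,\partial_xd_\tau-(\chi_n''+a\chi_n')d_\tau .$$
By (7), the last two terms are uniformly bounded, and they are supported in two unit intervals. So Lemma 5 applies to $\chi_nd_\tau$, with $\int G$ bounded independently of $n$ and $\tau$. Letting $n\to\infty$, we get
$$\int_3^\infty\max_t|d_\tau(x,t)|\,dx\le C .$$

Let $\bar\beta(x)$ be the time average of $\beta$. Since $\beta-\bar\beta=\frac1T\int_0^Td_\tau\,d\tau$, it follows that $\int_3^\infty(\beta^*-\bar\beta)\le C$. Therefore, for large $y$,
$$\int_{y_0}^y\beta^*\le C'+\int_{y_0}^y\bar\beta=C'+\frac1T\int_0^T\log\frac{\varphi(y,t)}{\varphi(y_0,t)}\,dt\le C''+\log\varphi(y,0),$$
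with constants independent of $y$. Since $\varphi(\cdot,0)$ is integrable, the right side is negative for some large $y$. ∎

*Proof of Proposition 4.* Take $y_2$ from Lemma 6. Since $\beta^*$ is continuous, there is a polynomial $b$ with $b>\beta^*$ on $[y_0,y_2]$ and $\int_{y_0}^{y_2}b<0$. Put $B(y)=\int_{y_0}^yb$.

Choose $\eta>0$ so small that $B(y_2)+\eta(y_2-y_0)<0$. Let $y_1$ minimise $B(y)+\eta(y-y_0)$ on $[y_0,y_2]$. Then $y_1>y_0$ and
$$B(y)-B(y_1)\ge\eta(y_1-y)\qquad(y_0\le y\le y_1). \tag{8}$$
In particular $b(y_1)\le-\eta<0$.

Let $Z$ solve
$$Z''=b(Z)(1-Z'^2),\qquad Z(0)=y_1,\quad Z'(0)=0.$$
The function $Z$ is even, and $(1-Z'^2)e^{2B(Z)}$ is constant. Hence
$$Z'^2=1-e^{-2(B(Z)-B(y_1))}<1 .$$
Since $Z''(0)<0$, $Z$ decreases for small $x>0$. By (8), $Z'^2\ge1-e^{-2\eta(y_1-Z)}>0$ as long as $y_0\le Z<y_1$. So $Z$ keeps decreasing and reaches $y_0$ at a finite point $x=\ell$.

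Set $S(x,t)=V(Z(x),t)$ for $|x|\le\ell$. Then $S(\pm\ell,t)=V(y_0,t)$ and $S\ge S(0,\cdot)=h$. With the derivatives of $V$ evaluated at $(Z(x),t)$,
$$S_t-S_{xx}-f(t,S)=V_{xx}(1-Z'^2)-V_xZ''=V_x\,\bigl(\beta(Z,t)-b(Z)\bigr)(1-Z'^2)>0,$$
because $V_x<0$ and $\beta<b$. Finally, $\beta(y_1,t)<b(y_1)<0$, so
$$h'-f(t,h)=V_{xx}(y_1,t)=\beta(y_1,t)V_x(y_1,t)>0 .$$
This proves the proposition. ∎

In the autonomous case, taking $b=\beta$ makes $V(Z(x))$ a steady state on a closed orbit inside the homoclinic loop of $V$. Proposition 4 is a substitute for these orbits when no phase plane is available.

## 5. Proof of Theorem 1

Translate so that $x_0=0$ in Lemma 3. Then $v(x,t)\le v(0,t)$ for every $v\in\omega$. Fix $R>0$ with $[r_-,r_+]\subset(-R,R)$.

**Step 1. The highest and lowest limits are periodic.** Let $V$ and $W$ respectively maximise and minimise $v(0,0)$ over $v\in\omega$.

Suppose $v\in\omega$ is not periodic. Since $v_x(0,\cdot)\equiv0$, Lemma 2(a) shows that $v(0,t+T)-v(0,t)$ never vanishes, so it has a fixed sign. Then $v(0,0)$ lies strictly between $v(0,-T)$ and $v(0,T)$. As $\omega$ is invariant under these time shifts, $v(0,0)$ is not extremal. Hence $V$ and $W$ are periodic.

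Similarly, by Lemma 2(b), $V(0,t)-v(0,t)$ never vanishes when $v\ne V$. Thus
$$v(0,t)<V(0,t)\qquad\text{for all }t\text{ and all }v\in\omega\setminus\{V\}. \tag{9}$$
If $W=V$, then (9) gives $\omega=\{V\}$, and the theorem follows from Lemma 3. Assume from now on that $W\ne V$. We derive a contradiction.

By (3), the maximum of $u(\cdot,t)$ is attained in $[-R,R]$. So, along some sequence of integers $k_j\to\infty$,
$$\max_x u(x,k_jT)\to W(0,0). \tag{10}$$

**Step 2. $V$ is not flat.** Suppose $V=V(t)$. By (9), $V(t)>W(0,t)\ge0$. By (10) there is $k\ge1$ with $\max_xu(x,kT)<V(0)$. Choose $L\ge R$ so that $u(\pm L,t)<V(t)$ for $0\le t\le kT$.

Since $V\in\omega$, there is an integer $m\ge1$ for which $u(x,t+mT)$ is so close to $V(t)$ on $[-L,L]\times[0,kT]$ that
$$u(x,t+mT)\ge u(x,t) \tag{11}$$
on the top and the vertical sides of this rectangle. Since $u_0=0$ on $|x|\ge L$, comparison gives (11) for $|x|\ge L$ and $0\le t\le kT$. Thus (11) holds on the whole line at $t=kT$, and hence for all $t\ge kT$.

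The sequence $u(x,t+jmT)$ is therefore eventually nondecreasing in $j$ at each point, so it converges to some $v\in\omega$. By passing to a residue class modulo $m$, we see that every element of $\omega$ has the form $v(x,t+iT)$ with $i$ an integer. As $V$ and $W$ are periodic, this gives $V=v=W$, a contradiction.

So $V$ is symmetrically decreasing.

**Step 3. A bound on the tail of $W$.** By (9) and the strict decrease of $V$, we have $v(R,t)<V(0,t)$ for all $v\in\omega$ and all $t$. By compactness of the translates of $u$, there is $t_0$ with $u(R,t)<V(0,t)$ for $t\ge t_0$.

Choose $L\ge R$ so large that $u(L,t)<V(0,t)$ on $[0,t_0]$. By (3), this inequality holds for all $t\ge0$. Comparison on $x\ge0$ gives $u(x+L,t)\le V(x,t)$. Passing to the limit,
$$W(x+L,t)\le V(x,t)\qquad(x\ge0,\ t\in\mathbb R). \tag{12}$$

**Step 4. Sliding.** By (9) and periodicity, we can choose $y_0>0$ so small that $W(0,t)<V(y_0,t)$ for all $t$. Take $y_1,\ell,S,h$ from Proposition 4. Following the sliding method [2], we show that for every $s\in\mathbb R$,
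$$W(x+s,t)<S(x,t)\qquad(|x|\le\ell,\ t\in\mathbb R). \tag{13}$$

For $s>L+\ell+y_1$, estimate (12) gives $W(x+s,t)<V(y_1,t)\le S(x,t)$, so (13) holds. If (13) failed for some $s$, then by continuity and periodicity there would be a largest such $s$. For that $s$, the function $S(x,t)-W(x+s,t)$ would be nonnegative and would vanish somewhere.

It cannot vanish at $x=\pm\ell$, where $S=V(y_0,t)>W(0,t)\ge W(x+s,t)$. At an interior zero, the two functions have equal values and equal time derivatives, and $S_{xx}\ge W_{xx}$. This gives $S_t-S_{xx}-f(t,S)\le0$, contrary to Proposition 4. So (13) holds for all $s$.

Taking $x=s=t=0$ gives $W(0,0)<h(0)$. By (10), $u(\cdot,kT)<h(0)$ for some $k$. Since $h$ is a periodic supersolution, $u(x,t)\le h(t)$ for all $x$ and all $t\ge kT$. As $V\in\omega$, we conclude that
$$V(0,t)\le h(t)=V(y_1,t).$$
This contradicts the strict decrease of $V$, and proves Theorem 1. ∎
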